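\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\FW}{\mathrm{FW}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\numberwithin{equation}{section}

\title[Weak-type bounds for multilinear sparse forms]{A short proof of weighted weak-type bounds for multilinear sparse forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the weighted weak-type theorem of Nieraeth, Stockdale, and Sweeting for $m$-sublinear operators with sparse form domination. We prove its first estimate in a few lines. Its second estimate is false for $m\geq2$: we give a counterexample, find the optimal replacement for the constant, and prove the corrected estimate by sorting cubes and summing geometric series. No testing conditions, reverse H\"older inequalities, or good-$\lambda$ inequalities are needed.
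\end{abstract}

\maketitle

\section{Introduction}

A Calder\'on-Zygmund operator maps $L^p(\R^d,u)$ into $L^{p,\infty}(\R^d,u)$ with norm at most a multiple of
\begin{equation}\label{eq:linear}
[u]_{\FW}^{1/p'}[u]_{A_p}^{1/p}\quad(1<p<\infty),\qquad (1+\log[u]_{\FW})[u]_{A_1}\quad(p=1),
\end{equation}
see \cite{HL12,LOP09,HP13}. Here $M$ is the Hardy-Littlewood maximal operator and
\[
[u]_{\FW}:=\sup_Q\frac{1}{u(Q)}\int_QM(u\ind_Q)\dx\geq1
\]
is the Fujii-Wilson constant. For the multilinear weight classes of \cite{LOPTT09}, bounds of this kind were studied in \cite{LS14,DHL18,Zor19,Zh23}, and then by Nieraeth, Stockdale, and Sweeting \cite{NSS24}, whose Theorem~A consists of two estimates.

\vspace{.05in}
\emph{We give an elementary proof of the first of these estimates, in its full range. The second cannot be proved as stated, since it fails for every $m\geq2$. We prove it with the smallest constant that makes it true, and the same argument extends both bounds in \eqref{eq:linear} to the multilinear setting.}
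\vspace{.05in}

Write $\avg{f}_{q,Q}:=|Q|^{-1/q}\|f\ind_Q\|_{L^q}$ and $\avg{f}_Q:=\avg{f}_{1,Q}$. An $m$-sublinear operator $T$ has \emph{sparse form domination} if, given bounded and compactly supported $f_1,\ldots,f_m,g$, one can find a sparse collection of cubes $\mc{S}$ with
\begin{equation}\label{eq:form}
\int_{\R^d}|T\vec{f}||g|\dx\lesssim\sum_{Q\in\mc{S}}\Big(\prod_{j=1}^m\avg{f_j}_Q\Big)\avg{g}_Q|Q|.
\end{equation}
Multilinear Calder\'on-Zygmund operators are examples, see \cite{CR16,LN19}. Throughout, $\vec{p}\in[1,\infty]^m$ and $\frac1p:=\sum_{j=1}^m\frac1{p_j}>0$. For weights $\vec{w}=(w_1,\ldots,w_m)$ we put $w:=\prod_{j=1}^mw_j$, and $\vec{w}\in A_{\vec{p}}$ means that
\[
[\vec{w}]_{\vec{p}}:=\sup_Q\avg{w}_{p,Q}\prod_{j=1}^m\avg{w_j^{-1}}_{p_j',Q}<\infty.
\]
We also set
\[
v=v_0:=w^p,\qquad v_j:=w_j^{-p_j'}\quad(\text{if }p_j>1),\qquad F_j:=[v_j]_{\FW},
\]
and we let $\|T\|$ be the best constant in
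\[
\sup_{\lambda>0}\lambda\,v\big(\{|T\vec{f}|>\lambda\}\big)^{\frac1p}\leq\|T\|\,\|\vec{f}\|,\qquad\text{where}\quad\|\vec{f}\|:=\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}}.
\]

In this notation, \cite[Theorem~A]{NSS24} asserts that $\|T\|\lesssim F_0[\vec{w}]_{\vec{p}}$ for all $\vec{p}$ and that, for $\vec{p}\in(1,\infty)^m$ with $p>1$,
\begin{equation}\label{eq:claimed}
\|T\|\lesssim C_{\vec{w}}[\vec{w}]_{\vec{p}},\qquad C_{\vec{w}}:=\max_{1\leq k\leq m}\ \min_{j\in\{0,\ldots,m\}\setminus\{k\}}F_j^{1/p_k'}.
\end{equation}
Here is a counterexample to \eqref{eq:claimed}. Let $d=1$, $m\geq2$, and $I_n:=[0,2^{-n})$. The operator
\[
T_0\vec{f}:=\sum_{n=0}^\infty\Big(\prod_{j=1}^m\avg{f_j}_{I_n}\Big)\ind_{I_n}
\]
satisfies \eqref{eq:form} with $\mc{S}=\{I_n\}_{n\geq0}$. For $0<\varepsilon<1$, take
\begin{equation}\label{eq:example}
w_j(x):=|x|^{(\varepsilon-1)/p_j},\qquad f_j:=\ind_{[0,1)}.
\end{equation}
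Then $v=|x|^{\varepsilon-1}$, while $v_1,\ldots,v_m$ are positive powers of $|x|$ with bounded exponents. The usual estimates for power weights, recalled in Lemma~\ref{lem:power}, give $[\vec{w}]_{\vec{p}}\lesssim\varepsilon^{-1/p}$ and $F_1,\ldots,F_m\lesssim1$. Since $m\geq2$, it follows that $C_{\vec{w}}\lesssim1$. On the other hand, $\|\vec{f}\|=\varepsilon^{-1/p}$, and for $n=\lceil1/\varepsilon\rceil$ we have $T_0\vec{f}>1/\varepsilon$ on $I_n$ and $v(I_n)\geq1/(4\varepsilon)$. Thus $\|T_0\|\gtrsim\varepsilon^{-1}$, whereas \eqref{eq:claimed} would give $\|T_0\|\lesssim\varepsilon^{-1/p}$. This is impossible for small $\varepsilon$, as $p>1$. The example also contradicts the bilinear estimate of \cite{Zh23}, in the form quoted in \cite{NSS24}.

We prove the following. Products over $j\neq k$ always run over $\{1,\ldots,m\}\setminus\{k\}$.

\begin{TheoremLetter}\label{thm:A}
Suppose that $T$ has sparse form domination and that $\vec{w}\in A_{\vec{p}}$. Put $p_*:=\max_jp_j$. Then $\|T\|\lesssim K[\vec{w}]_{\vec{p}}$ in each of the following cases:
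\begin{enumerate}[\normalfont(i)]
\item\label{it:general} $\vec{p}\in[1,\infty]^m$ and $K=F_0$;
\item\label{it:banach} $\vec{p}\in(1,\infty)^m$, $p>1$, and
\[
K=F_0^{1/p'}\max_{1\leq k\leq m}\prod_{j\neq k}\min(F_0,F_j)^{1/p_j};
\]
\item\label{it:finite} $\vec{p}\in[1,\infty)^m$, with $K=F_0^{1-1/p_*}$ if $p_*>1$ and $K=1+\log F_0$ if $p_*=1$.
\end{enumerate}
\end{TheoremLetter}

Part \ref{it:general} is the first estimate of \cite[Theorem~A]{NSS24}. Part \ref{it:banach} replaces the second. Its constant equals $C_{\vec{w}}$ when $m=1$, and also when $F_0\leq F_j$ for all $j$, so in these cases we obtain \eqref{eq:claimed} itself. With $F_j$ in place of $\min(F_0,F_j)$, the bound goes back to Li and Sun \cite{LS14}; see also \cite{Zor19}. Part \ref{it:finite} comes from the same computation as \ref{it:banach} and reduces to \eqref{eq:linear} for $m=1$. Our second result shows that nothing more of \eqref{eq:claimed} can be saved.

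\begin{TheoremLetter}\label{thm:B}
Let $d=1$, $\vec{p}\in(1,\infty]^m$, and $k\in\{1,\ldots,m\}$. Let $N_0\geq1$, and let $1\leq N_j\leq N_0$ for $j\neq k$. There is a $\vec{w}\in A_{\vec{p}}$ with $F_k\lesssim1$, with $F_j\lesssim N_j$ for $j\in\{0,\ldots,m\}\setminus\{k\}$, and with
\[
\|T_0\|\gtrsim N_0^{1-1/p}\Big(\prod_{j\neq k}N_j^{1/p_j}\Big)[\vec{w}]_{\vec{p}}.
\]
\end{TheoremLetter}

Given arbitrary $N_0,\ldots,N_m\geq1$, apply this to the numbers $\min(N_0,N_j)$ and to each $k$. It follows that, up to constant factors, the $K$ in \ref{it:banach} is the least nondecreasing function of $F_0,\ldots,F_m$ for which the estimate holds. Taking $N_j=N_0$ and $p_k=p_*$ shows that, for $\vec{p}\in(1,\infty]^m$, the power of $F_0$ is optimal in \ref{it:finite} when $p_*<\infty$ and in \ref{it:general} when $p_*=\infty$.

The argument in \cite{NSS24} uses a local testing theorem, parallel stopping cubes, an inequality of Cascante, Ortega, and Verbitsky, the sharp reverse H\"older inequality, and a good-$\lambda$ inequality based on the John-Nirenberg theorem. Ours quotes only the $3^d$-lattice theorem and the dyadic maximal inequality. Several of its ingredients are borrowed. The removal of an exceptional set is standard and appears in \cite[Section~4]{NSS24}. Sorting cubes by the size of their averages is the method of Lacey and Scurry \cite{LS12} in the linear case, developed in \cite{DLR16,HL18} and most recently in \cite{GL26}. The auxiliary weights of Section~\ref{sec:finite} are in the spirit of Rubio de Francia's extrapolation \cite{RdF84}. The step which makes the sorting method work for several functions is Lemma~\ref{lem:packing}\ref{it:c}. It singles out one index $k$, as the parallel stopping cubes do in \cite{DHL18,Zor19,NSS24}.

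Section~\ref{sec:prelim} reduces Theorem~\ref{thm:A} to a bound for a dyadic sum. Section~\ref{sec:finite} proves parts \ref{it:banach} and \ref{it:finite}, and Section~\ref{sec:general}, which is independent of it, proves part \ref{it:general}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}. Appendix~\ref{app} locates the error in the proof of \eqref{eq:claimed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Implicit constants depend only on $d$, $m$, $\vec{p}$, and the constant in \eqref{eq:form}.
\begin{itemize}
\item A weight is a measurable function $u$ with $0<u<\infty$ a.e., and $u(E):=\int_Eu\dx$. If $\vec{w}\in A_{\vec{p}}$, then $v$ and the $v_j$ are locally integrable.
\item We write $\inf_Q$ for the essential infimum over $Q$, and $2^{\Z}:=\{2^n:n\in\Z\}$.
\item We abbreviate $A:=[\vec{w}]_{\vec{p}}$ and fix $\eta:=1/(2\cdot6^d)$.
\item A collection of cubes is $\theta$-sparse if its members $Q$ contain pairwise disjoint sets $E_Q$ with $|E_Q|\geq\theta|Q|$. Sparse means $\frac12$-sparse.
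\end{itemize}
Our proof applies to every $\vec{f}$ with $\|\vec{f}\|<\infty$ for which \eqref{eq:form} is available, in particular to bounded functions with compact support. When $T$ is extended to other $\vec{f}$ as an a.e.\ limit along truncations, the bounds pass to the extension by Fatou's lemma.

\subsection{Dyadic analysis}
We use two standard facts, see \cite{LN19}. First, there are $3^d$ dyadic grids such that every cube $Q$ lies in a cube $\widetilde{Q}$ from one of them with $|\widetilde{Q}|\leq6^d|Q|$. Second, for a dyadic grid $\mc{D}$, a locally integrable weight $u$, and $1<q<\infty$, the operator
\[
M^uh:=\sup_{Q\in\mc{D}}\frac{\ind_Q}{u(Q)}\int_Q|h|u\dx
\]
has norm at most $q'$ on $L^q(u)$. The Fujii-Wilson constant enters only through the following familiar Carleson embedding, cf.\ \cite{HP13}.

\begin{lemma}\label{lem:carleson}
Let $\mc{S}\subseteq\mc{D}$ be finite and $\eta$-sparse. For a locally integrable weight $u$ and $g\geq0$,
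\[
\sum_{Q\in\mc{S}}\big(\inf_Qg\big)u(Q)\lesssim[u]_{\FW}\int gu\dx.
\]
\end{lemma}

\begin{proof}
For every cube $R$,
\[
\sum_{Q\in\mc{S},\,Q\subseteq R}u(Q)\lesssim\sum_{Q\in\mc{S},\,Q\subseteq R}\avg{u}_Q|E_Q|\leq\int_RM(u\ind_R)\dx\leq[u]_{\FW}u(R).
\]
Summing over the maximal cubes $R$ of $\mc{S}_s:=\{Q\in\mc{S}:\inf_Qg>s\}$ gives $\sum_{Q\in\mc{S}_s}u(Q)\lesssim[u]_{\FW}u(\{g>s\})$. Now integrate over $s>0$.
\end{proof}

\subsection{Reduction to a dyadic sum}
In Sections~\ref{sec:finite} and \ref{sec:general} we fix a grid $\mc{D}$, a set $E$ with $v(E)=1$, and functions $f_j\geq0$ with $\|f_jw_j\|_{L^{p_j}}=1$, and we put $c_Q:=\prod_{j=1}^m\avg{f_j}_Q$. We will find a set $\Omega$ with $v(\Omega)\leq\eta$ such that
\begin{equation}\label{eq:goal}
\Lambda:=\sum_{Q\in\mc{S}}c_Q\,v(Q\cap E)\lesssim KA
\end{equation}
for every finite $\eta$-sparse collection $\mc{S}\subseteq\mc{D}$ of cubes not contained in $\Omega$.

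This implies Theorem~\ref{thm:A}. Indeed, let $0<\|\vec{f}\|<\infty$ and $\lambda>0$. By exhaustion, it is enough to prove $\lambda v(E)^{1/p}\lesssim KA\|\vec{f}\|$ for bounded sets $E\subseteq\{|T\vec{f}|>\lambda\}$ on which $v$ is bounded. Multiplying $w_1$ by a constant changes neither $A$ nor $K$, so we may assume $v(E)=1$. Form $c_Q$ from the normalized functions $|f_j|/\|f_jw_j\|_{L^{p_j}}$, and let $E'$ be $E$ minus the sets $\Omega$ of all $3^d$ grids. Then $v(E')\geq\frac12$, and \eqref{eq:form} with $g=v\ind_{E'}$ gives
\[
\lambda\lesssim\|\vec{f}\|\sum_{Q\in\mc{S}}c_Q\,v(Q\cap E')\lesssim\|\vec{f}\|\sum_{Q\in\mc{S}}c_{\widetilde{Q}}\,v(\widetilde{Q}\cap E').
\]
Since $|E_Q|\geq\eta|\widetilde{Q}|$, each $\widetilde{Q}$ occurs at most $1/\eta$ times, and the cubes $\widetilde{Q}$ in each grid are $\eta$-sparse. Those contained in the corresponding $\Omega$ contribute nothing. Hence \eqref{eq:goal} and monotone convergence give $\lambda\lesssim KA\|\vec{f}\|$.

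\section{Proof of Theorem~\ref{thm:A} in the case $\vec{p}\in[1,\infty)^m$}\label{sec:finite}

\subsection{Sorting the cubes}
For $1\leq j\leq m$, define
\[
W_j:=\big(M^{v_j}(f_j/v_j)\big)^{p_j-1}\quad\text{if }p_j>1,\qquad W_j:=w_j\quad\text{if }p_j=1.
\]
If $p_j>1$, then $f_j/v_j$ has norm $1$ in $L^{p_j}(v_j)$, so $\int W_j^{p_j'}v_j\dx\lesssim1$ by the maximal inequality. By H\"older's inequality, $\int f_jW_j\dx\lesssim1$, and this also holds when $p_j=1$. For $Q\in\mc{D}$, put
\[
\omega_j(Q):=\inf_QW_j,\qquad y_j(Q):=\frac{\omega_j(Q)\avg{f_j}_Q}{\avg{v}_Q},\qquad y_0(Q):=\frac{v(Q\cap E)}{v(Q)}.
\]
Then $y_j(Q)v(Q)\leq\int_Qf_jW_j\dx$ for $j\geq1$. Hence, for any pairwise disjoint cubes $R\in\mc{D}$,
\begin{equation}\label{eq:disjoint}
\sum_Ry_j(R)v(R)\lesssim1\qquad(0\leq j\leq m).
\end{equation}
If $p_j>1$, then $\omega_j(Q)\geq(\avg{f_j}_Q/\avg{v_j}_Q)^{p_j-1}$, and if $p_j=1$, then $\omega_j(Q)=1/\avg{w_j^{-1}}_{\infty,Q}$. In both cases $\avg{f_j}_Q\leq(y_j(Q)\avg{v}_Q)^{1/p_j}\avg{w_j^{-1}}_{p_j',Q}$. Multiplying over $j$ gives
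\begin{equation}\label{eq:cQ}
c_Q\leq A\prod_{j=1}^my_j(Q)^{1/p_j}.
\end{equation}

Let $\Omega$ be the union of the cubes $Q\in\mc{D}$ with $y_j(Q)>L$ for some $j\geq1$. Applying \eqref{eq:disjoint} to the maximal cubes of finite subcollections gives $v(\Omega)\lesssim1/L$. We fix $L\lesssim1$ so that $v(\Omega)\leq\eta$.

Now let $\mc{S}$ be as in \eqref{eq:goal}, and discard the cubes that contribute zero to $\Lambda$. On $\mc{S}$ we then have $c_Q>0$, $0<y_j(Q)\lesssim1$, and $0<\omega_j(Q)<\infty$. Partition $\mc{S}$ into the \emph{classes}
\[
\mc{G}:=\big\{Q\in\mc{S}:c\leq c_Q<2c,\ \ \kappa_j\leq y_j(Q)<2\kappa_j\text{ for }0\leq j\leq m\big\},
\]
indexed by $c,\kappa_0,\ldots,\kappa_m\in2^{\Z}$.

\begin{lemma}\label{lem:packing}
The mass $V:=\sum_{Q\in\mc{G}}v(Q)$ of a class satisfies
\begin{enumerate}[\normalfont(a)]
\item\label{it:a} $\kappa_jV\lesssim F_0$ for all $j\in\{0,\ldots,m\}$;
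\item\label{it:b} $\kappa_jV\lesssim F_j$ for all $j\in\{1,\ldots,m\}$ with $p_j>1$;
\item\label{it:c} $\kappa_kV\lesssim1$ for at least one $k\in\{1,\ldots,m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:a}, take $g$ to be the indicator of $\bigcup_{Q\in\mc{G}}Q$ in Lemma~\ref{lem:carleson}. This gives $V\lesssim F_0\sum_Rv(R)$, summed over the maximal cubes $R$ of $\mc{G}$. By \eqref{eq:disjoint}, $\kappa_j\sum_Rv(R)\lesssim1$.

For \ref{it:b}, the definition of $W_j$ gives $\int_Qf_j\dx\leq\omega_j(Q)^{p_j'-1}v_j(Q)$. So by Lemma~\ref{lem:carleson},
\[
\kappa_jV\leq\sum_{Q\in\mc{G}}\omega_j(Q)\int_Qf_j\dx\leq\sum_{Q\in\mc{G}}\big(\inf_QW_j^{p_j'}\big)v_j(Q)\lesssim F_j.
\]

For \ref{it:c}, let $n_j(Q):=\lfloor\log_2\omega_j(Q)\rfloor$, and note that $n_j(Q')\leq n_j(Q)$ when $Q'\supseteq Q$. Let $\mc{E}_k$ consist of those $R\in\mc{G}$ for which $n_k(R')<n_k(R)$ whenever $R\subsetneq R'\in\mc{G}$. The cubes of $\mc{E}_k$ containing a given point have distinct values of $n_k$, so $\sum_{R\in\mc{E}_k}\omega_k(R)\ind_R\leq4W_k$ a.e. Consequently,
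\begin{equation}\label{eq:Ek}
\kappa_k\sum_{R\in\mc{E}_k}v(R)\leq\sum_{R\in\mc{E}_k}\omega_k(R)\int_Rf_k\dx\leq4\int f_kW_k\dx\lesssim1.
\end{equation}
Given $Q\in\mc{G}$, let $R\supseteq Q$ be the largest cube in $\mc{G}$ with $n_j(R)=n_j(Q)$ for all $j$. Either $R$ is maximal in $\mc{G}$, or some $n_k$ is strictly smaller on the next larger cube of $\mc{G}$. In both cases $R\in\mc{E}_k$ for some $k$. Moreover, $\avg{v}_Q\lesssim\avg{v}_R$, because
\[
\avg{v}_Q^m=c_Q\prod_{j=1}^m\frac{\omega_j(Q)}{y_j(Q)}
\]
and each of $c_Q$, $\omega_j(Q)$, $y_j(Q)$ is within a factor $2$ of its value at $R$. By sparseness and \eqref{eq:Ek},
\[
V\lesssim\sum_{k=1}^m\sum_{R\in\mc{E}_k}\avg{v}_R\sum_{Q\in\mc{G},\,Q\subseteq R}|Q|\lesssim\sum_{k=1}^m\sum_{R\in\mc{E}_k}v(R)\lesssim\sum_{k=1}^m\frac1{\kappa_k}.
\]
Thus \ref{it:c} holds for the $k$ with the smallest $\kappa_k$.
\end{proof}

\subsection{Summing over the classes}
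\begin{proof}[Proof of Theorem~\ref{thm:A}\,\ref{it:banach} and \ref{it:finite}]
Put $G_j:=\min(F_0,F_j)$ if $p_j>1$ and $G_j:=F_0$ if $p_j=1$. Label each nonempty class with an index $k$ from Lemma~\ref{lem:packing}\ref{it:c} and with the $t\in2^{\Z}$ for which $t\leq V<2t$. A class labelled $(k,t)$ contributes
\[
\sum_{Q\in\mc{G}}c_Q\,y_0(Q)v(Q)\leq8c\kappa_0t
\]
to $\Lambda$. By \eqref{eq:cQ} and Lemma~\ref{lem:packing}, its parameters satisfy $c\lesssim A\prod_{j=1}^m\kappa_j^{1/p_j}$ and
\[
\kappa_0\lesssim\min\big(1,\tfrac{F_0}t\big),\qquad\kappa_k\lesssim\min\big(1,\tfrac1t\big),\qquad\kappa_j\lesssim\min\big(1,\tfrac{G_j}t\big)\quad(j\neq0,k).
\]
A class is determined by its parameters. Summing the geometric series, first in $c$ and then in each $\kappa_j$, we obtain
\begin{equation}\label{eq:master}
\Lambda\lesssim A\sum_{k=1}^m\sum_{t\in2^{\Z}}\min(t,F_0)\min\big(1,\tfrac1t\big)^{1/p_k}\prod_{j\neq k}\min\big(1,\tfrac{G_j}t\big)^{1/p_j}.
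\end{equation}

If $p>1$, the inner sum is at most
\[
\Big(\prod_{j\neq k}G_j^{1/p_j}\Big)\sum_{t\in2^{\Z}}\min(t,F_0)\,t^{-1/p}\lesssim F_0^{1/p'}\prod_{j\neq k}G_j^{1/p_j},
\]
which proves \ref{it:banach}. For \ref{it:finite}, bound the last product in \eqref{eq:master} by $1$. The inner sum is then at most
\[
\sum_{t<1}t+\sum_{1\leq t\leq F_0}t^{1-1/p_*}+F_0\sum_{t>F_0}t^{-1/p_*},
\]
with $t\in2^{\Z}$. This is $\lesssim F_0^{1-1/p_*}$ if $p_*>1$, and $\lesssim1+\log F_0$ if $p_*=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A} in the general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,\ref{it:general}]
Let $\mc{M}:=\sup_{Q\in\mc{D}}c_Q\ind_Q$. By H\"older's inequality,
\[
c_Q^p\,v(Q)\leq A^p\prod_{j=1}^m\|f_jw_j\ind_Q\|_{L^{p_j}}^p.
\]
Summing over disjoint cubes, with H\"older's inequality for the exponents $p_j/p$, gives the weak-type bound $v(\{\mc{M}>s\})\leq(A/s)^p$ of \cite{LOPTT09}. Put
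\[
\gamma:=\eta^{-1/p}A,\qquad\Omega:=\{\mc{M}>\gamma\},\qquad H:=\min(\mc{M},\gamma),\qquad q:=p+1.
\]
Then $v(\Omega)\leq\eta$ and $\|H\|_{L^q(v)}^q\leq q\int_0^\gamma s^{p}(A/s)^p\,\mathrm{d}s\lesssim A^q$. If $Q\not\subseteq\Omega$, then $c_Q\leq H$ on $Q$. By Lemma~\ref{lem:carleson}, H\"older's inequality, and the maximal inequality,
\[
\Lambda\leq\sum_{Q\in\mc{S}}\inf_Q\big(H\cdot M^v\ind_E\big)v(Q)\lesssim F_0\|H\|_{L^q(v)}\|M^v\ind_E\|_{L^{q'}(v)}\lesssim F_0A.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We first record the estimates for power weights that were also used for \eqref{eq:example}.

\begin{lemma}\label{lem:power}
Let $0<\delta\lesssim1$ and $u(x):=|x|^{\delta-1}$ on $\R$. Then $[u]_{\FW}\lesssim1/\delta$, and $\avg{u}_I\lesssim r^{\delta-1}/\delta$ for every interval $I$, where $r:=\sup_I|x|$.
\end{lemma}

\begin{proof}
If $|I|\geq r/2$, then $\avg{u}_I\leq\frac2r\int_{-r}^ru\dx=4r^{\delta-1}/\delta$. Otherwise $r/2\leq|x|\leq r$ on $I$, and the bound on $\avg{u}_I$ is clear. If $\delta\leq1$, this bound gives $Mu\lesssim u/\delta$. If $\delta>1$, then $M(u\ind_I)\leq r^{\delta-1}\lesssim\avg{u}_I$, since $|x|\geq r/2$ on at least a quarter of $I$. In both cases $[u]_{\FW}\lesssim1/\delta$.
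\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\delta_j:=1/N_j$ for $j\in\{0,\ldots,m\}\setminus\{k\}$, and define $\delta_k$ by
\begin{equation}\label{eq:delta}
\frac{\delta_0-1}{p}+\sum_{j=1}^m\frac{\delta_j-1}{p_j'}=0.
\end{equation}
Then $1\leq\delta_k\lesssim1$, and $\delta_0\leq\delta_j$ for all $j$. Let $w_j:=|x|^{(1-\delta_j)/p_j'}$. By \eqref{eq:delta}, $v_j=|x|^{\delta_j-1}$ for $0\leq j\leq m$. Lemma~\ref{lem:power} and \eqref{eq:delta} now give
\[
F_j\lesssim\delta_j^{-1},\qquad[\vec{w}]_{\vec{p}}\lesssim\delta_0^{-1/p}\prod_{j=1}^m\delta_j^{-1/p_j'}.
\]
Take
\[
f_j:=v^{1/p_j}w_j^{-1}\ind_{(0,1)}=x^{e_j-1}\ind_{(0,1)},\qquad e_j:=\frac{\delta_0}{p_j}+\frac{\delta_j}{p_j'}\leq\delta_j.
\]
Then $\|\vec{f}\|=\delta_0^{-1/p}$. Since $\sum_{j=1}^m(e_j-1)=0$ by \eqref{eq:delta}, we have
\[
\prod_{j=1}^m\avg{f_j}_{I_n}=\prod_{j=1}^me_j^{-1}\geq\prod_{j=1}^m\delta_j^{-1}\qquad(n\geq0).
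\]
For $n=\lceil1/\delta_0\rceil$, it follows that $T_0\vec{f}>\prod_{j=0}^m\delta_j^{-1}$ on $I_n$, while $v(I_n)=2^{-n\delta_0}/\delta_0\geq1/(4\delta_0)$. By monotone convergence, the same is true for sufficiently large bounded truncations of the $f_j$. Therefore
\[
\|T_0\|\gtrsim\prod_{j=0}^m\delta_j^{-1}\gtrsim\delta_0^{-(1-1/p)}\Big(\prod_{j=1}^m\delta_j^{-1/p_j}\Big)[\vec{w}]_{\vec{p}}.
\]
As $\delta_k\lesssim1$, this is the required bound.
\end{proof}

\appendix

\section{Concluding remarks}\label{app}

The proof of \eqref{eq:claimed} in \cite[Section~3.2]{NSS24} breaks down in its last display of inequalities, which treats the case where the smallest of the relevant Fujii-Wilson constants is not $F_0$. In the notation used there, H\"older's inequality is applied with the powers $r\alpha_k$ and $\theta_k-r\alpha_k$. However,
\[
\theta_k-r\alpha_k=-\Big(1-\frac1m\Big)\frac{p_m'}{r'p_k}
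\]
is negative for $m\geq2$. We have not considered the multiplier estimate \cite[Theorem~B]{NSS24}, whose proof does not use this step.

The failure of \eqref{eq:claimed} is not special to $T_0$. Consider the $m$-linear Riesz transform on $\R$, with kernel $(x-z_1)\big(\sum_j|x-z_j|^2\big)^{-(m+1)/2}$, and the data \eqref{eq:example}. For $-2^{-n}<x<0$, the kernel has constant sign on $[0,1)^m$, and its integral over each box $[2^{-i-1},2^{-i})^m$ with $0\leq i\leq n$ has size $\gtrsim1$. So the transform has size $\gtrsim n$ on $(-2^{-n},0)$, and its norm is again $\gtrsim\varepsilon^{-1}\gtrsim[\vec{w}]_{\vec{p}}^p$.

Zorin-Kranich \cite{Zor19} asked whether the weak-type bound for $p\leq1$ holds with no Fujii-Wilson factor. For $\vec{p}\in(1,\infty)^m$, Theorem~\ref{thm:B} with all $N_j=N_0$ shows that it does not. The logarithm in Theorem~\ref{thm:A}\,\ref{it:finite} is necessary for $m=1$ by \cite{LNO20}; we do not know whether it is for $m\geq2$.

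\end{document}
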